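\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mat}{\operatorname{Mat}}

\title{gCICY threefolds with a $[3,-1]$~block:\\ a local normal form, flops, and toric mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Kanazawa on generalized complete intersection Calabi--Yau (gCICY) threefolds with a $[3,-1]$~block over a fourfold $B$.
The first states that the two GIT phases differ by $\int_BL^4$ Atiyah flops.
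One application of the implicit function theorem identifies the master space, near each flopping fiber, with an open subset of $\CC^4$ with weights $(1,1,-1,-1)$.
This gives the smoothness of the gCICY, the normal bundles and the flop at once.
The second states that, over products of projective spaces and under a divisibility condition, the gCICY has a Batyrev--Borisov mirror.
We obtain the nef partition from a weighted projective bundle, with no analysis of chambers or singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL} found that a configuration matrix with negative entries can still define a Calabi--Yau manifold, called a gCICY, if its equations are imposed one after another.
The later equations are \emph{generalized sections}, defined only on the locus cut out by the earlier ones.
Garbagnati and van Geemen described them by \v Cech cocycles \cite{GG}.
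Kanazawa \cite{KanI,KanII} and, independently, Anderson, Gray, Sharpe and Zhang \cite{AGSZ} converted them into polynomials by adjoining variables.

The subject of \cite{KanII} is the family
\[
X_+=\left[\begin{array}{c|cc}\PP^1&3&-1\\ B&L&L+R\end{array}\right],\qquad 2L+R=-K_B,
\]
over a smooth projective fourfold $B$.
The added variables give a scheme $Z$ with a $\CC^*$-action and two quotients, $X_+$ and an \emph{opposite phase} $X_-\subset\PP^2\times B$.
The transition theorem \cite[Theorem~2.4]{KanII} shows that they differ by $\int_BL^4$ Atiyah flops.
The mirror theorem \cite[Theorem~3.7]{KanII} deduces that 17 of the 18 configurations over products of projective spaces have Batyrev--Borisov mirrors.
We prove both, under the original hypotheses, as Theorems~\ref{thm:transition} and~\ref{thm:mirror}.

In \cite{KanII}, as in the special case \cite[Proposition~2.5]{KanI}, the flop is recognized indirectly.
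Smoothness of $X_+$ is proved by finding the base locus of the generalized sections and computing two normal bundles along it.
One then examines the fibers of $X_\pm\to B$, identifies the two Stein factorizations, checks relative ampleness on both sides, and invokes the uniqueness of flops.
Our observation is that, near a flopping fiber, $Z$ is given by
\[
\mathbf f(x)=T(x)(wz^t),\qquad x\in B,\quad w,z\in\CC^2,
\]
where $\mathbf f$ is a system of local coordinates on $B$ and $T(x)$ is a linear map.
This equation can be solved for $x$.
The variables $w,z$ are then free, and the two quotients of the $(w,z)$-space are by definition the two sides of the Atiyah flop.
This replaces all the steps just listed.

For the mirror theorem, \cite{KanII} determines the chambers of a toric GIT problem and their stabilizers, and proves that the chosen quotient is terminal and small over its anticanonical model.
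We write the ambient space directly as a weighted projective bundle.
The nef partition follows because certain monomials have no common zero, and birational invariance of the Hodge numbers makes terminality and smallness unnecessary.

No result of \cite{KanI,KanII} is assumed, but several ideas come from there.
The auxiliary system, the partition, the choice of a factor minimizing $r_i/a_i$, and the deformation of $X_-$ to a general complete intersection are Kanazawa's.
Our computation of $h^i(\OO_{X_+})$, which avoids the rank-3 Koszul complex of \cite{KanII}, is the one made for a single example in \cite[Lemma~2.1]{KanI}.
The $\CC^*$-description of Atiyah's flop \cite{Atiyah} is classical, as is the idea of studying a wall crossing by linearizing the action; see \cite[Section~1]{Thaddeus}.
Explicit flops of ordinary CICYs are constructed in \cite{BCLR}.
As in \cite{KanII}, the mirror theorem uses Batyrev--Borisov duality and Batyrev's theorem on Betti numbers, which we state in Section~\ref{sec:mirror}.

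\paragraph{Conventions.}
The ground field is $\CC$, and neighborhoods are taken in the classical topology.
A smooth connected projective threefold is Calabi--Yau if its canonical class is trivial and $h^1(\OO)=h^2(\OO)=0$.
Data are general if they avoid a suitable proper Zariski-closed subset.

\section{The two phases and the local normal form}

\subsection{The auxiliary system}

\paragraph{Setting.}
We recall the construction of \cite{KanII}.
Fix $B,L,R$ as above, together with
\[
\mathbf f=(f_0,\ldots,f_3)\in H^0(B,\OO_B(L))^{\oplus4},\qquad
\ell=(\ell_1,\ell_2,\ell_3)\in H^0(B,\OO_B(R))^{\oplus3}.
\]
For $w=(u,v)^t$ and $y=(y_1,y_2,y_3)^t$, let
\[
\beta(w,y):=(-vy_1,\ uy_1-vy_2,\ uy_2-vy_3,\ uy_3)
\]
be the coefficient vector of $(u\tau-v)(y_1+y_2\tau+y_3\tau^2)$.
Since $\CC[\tau]$ is a domain,
\begin{equation}\label{eq:domain}
\beta(w,y)=0\quad\Longleftrightarrow\quad w=0\ \text{ or }\ y=0.
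\end{equation}
Regard $(w,y)$ as fiber coordinates on the total space $\mathbb V$ of $\OO_B^{\oplus2}\oplus\OO_B(L)^{\oplus3}$, with the action $\lambda\cdot(w,y)=(\lambda w,\lambda^{-1}y)$ of $\CC^*$.
The \emph{master space} $Z\subset\mathbb V$ is defined by the 5 equations
\begin{equation}\label{eq:aux}
\beta(w,y)=\mathbf f(x),\qquad \ell(x)\cdot y=0.
\end{equation}
Put $\mathbb V^+=\{w\ne0\}$, $\mathbb V^-=\{y\ne0\}$ and $Z^\pm=Z\cap\mathbb V^\pm$.

\paragraph{The two quotients.}
By \eqref{eq:domain}, fixing either argument of $\beta$ gives an exact sequence of vector bundles:
\[
0\to\OO_{\PP^1}(-1)^{\oplus3}\to\OO_{\PP^1}^{\oplus4}\to\OO_{\PP^1}(3)\to0,\qquad
0\to\OO_{\PP^2}(-1)^{\oplus2}\to\OO_{\PP^2}^{\oplus4}\to\mathcal Q\to0.
\]
The first surjection is $(u^3,u^2v,uv^2,v^3)$, and the second defines $\mathcal Q$.
Pull these back to $\PP^1\times B$ and $\PP^2\times B$ and twist by $L$.
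The total spaces of the two subbundles are then $\mathbb V^+/\CC^*$ and $\mathbb V^-/\CC^*$.

The image of $\mathbf f$ in the first quotient bundle is $P=\sum_if_iu^{3-i}v^i$.
Thus $\mathbf f$ lifts to a section $y$ of the subbundle exactly over the scheme $M:=Z(P)$, and the equation $\beta=\mathbf f$ cuts out the graph of this unique lift.
The same holds on the other side, with $P$ replaced by the image $\bar{\mathbf f}$ of $\mathbf f$ in $\mathcal Q\boxtimes\OO_B(L)$.
Hence, as schemes,
\begin{equation}\label{eq:phases}
\begin{aligned}
Z^+/\CC^*&\cong X_+:=Z_M(\ell\cdot y)\subset\PP^1\times B,\\
Z^-/\CC^*&\cong X_-:=Z(\bar{\mathbf f},\ell\cdot y)\subset\PP^2\times B.
\end{aligned}
\end{equation}
Let $F$ and $G$ be the hyperplane classes of $\PP^1$ and $\PP^2$.
The equations of $X_+$ have classes $3F+L$ and $-F+L+R$.
The equation of $X_-$ is a section of $(\mathcal Q\boxtimes\OO_B(L))\oplus(\OO(1)\boxtimes\OO_B(R))$, a bundle of rank 3 with determinant $3G+2L+R=-K_{\PP^2\times B}$.

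\subsection{The local model and the transition theorem}

Let $\CC^*$ act on pairs $(w,z)\in\CC^2\times\CC^2$ with weights $(1,1,-1,-1)$.
Each of the quotients $\{w\ne0\}/\CC^*$ and $\{z\ne0\}/\CC^*$ is the total space of $\OO_{\PP^1}(-1)^{\oplus2}$, with zero section $\{z=0\}$ and $\{w=0\}$, respectively.
Through $W=wz^t$ they are the two small resolutions of $\{\det W=0\}\subset\Mat_2(\CC)$.
The birational map between them induced by the identity of $\CC^4$ is the \emph{Atiyah flop}.
A simultaneous Atiyah flop of disjoint curves is a birational map that has this form, up to biholomorphism, near each curve and its replacement, and is an isomorphism elsewhere.

\begin{lemma}\label{lem:normal}
Suppose that $\mathbf f$ vanishes transversally at $b\in B$ and that $\ell_3(b)\ne0$.
Trivialize $L$ and $R$ near $b$, and put $z=(y_1,y_2)^t$.
Then $(x,w,y)\mapsto(w,z)$ is an equivariant biholomorphism from an invariant open neighborhood of the fiber $Z_b$ in $Z$ onto
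\[
\{(w,z)\in\CC^4\mid wz^t\in\Omega'\},
\]
where $\Omega'$ is a neighborhood of $0$ in $\Mat_2(\CC)$.
It identifies $Z_b$ with $\{wz^t=0\}$ as a set, and $\{y=0\}$ with $\{z=0\}$.
\end{lemma}

\begin{proof}
Near $b$, the last equation of \eqref{eq:aux} reads $y_3=-(\ell_1y_1+\ell_2y_2)/\ell_3$, so $y=0$ if and only if $z=0$.
After this substitution $\beta$ is bilinear in $(w,z)$.
It therefore equals $T(x)(wz^t)$ for a linear map $T(x)\colon\Mat_2(\CC)\to\CC^4$ depending holomorphically on $x$.
Consider the equation
\[
\mathbf f(x)-T(x)(W)=0
\]
for an \emph{arbitrary} matrix $W$.
It holds at $(x,W)=(b,0)$, where its derivative in $x$ is the invertible map $d\mathbf f_b$.
By the implicit function theorem, on a neighborhood $\Omega\times\Omega'$ of $(b,0)$ it defines, as a complex space, the graph $x=\xi(W)$ of a holomorphic map $\xi\colon\Omega'\to\Omega$ with $\xi(0)=b$.
Substituting $W=wz^t$, we see that the invariant open subset $\{x\in\Omega,\ wz^t\in\Omega'\}$ of $Z$ is the graph $x=\xi(wz^t)$ over $\{wz^t\in\Omega'\}$.
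On this graph $wz^t=0$ implies $x=b$.
Conversely, every point of $Z_b$ has $wz^t=0$ by \eqref{eq:domain}.
\end{proof}

\begin{theorem}\label{thm:transition}
Let $\OO_B(L)$ and $\OO_B(R)$ be globally generated, and let $(\mathbf f,\ell)$ be general.
Then $M$ and $X_\pm$ are smooth of the expected dimensions, and $K_{X_\pm}=0$.
The scheme $\Sigma:=Z_B(\mathbf f)$ consists of $N:=\int_BL^4$ reduced points, at none of which $\ell$ vanishes.
Moreover, the following hold.
\begin{enumerate}
\item The identifications \eqref{eq:phases} give an isomorphism between the complements of the curves
\[
C_b=\PP^1\times\{b\}\subset X_+,\qquad C'_b=\{\ell(b)\cdot y=0\}\times\{b\}\subset X_-\qquad(b\in\Sigma).
\]
\item The $C_b$ are $N$ disjoint $(-1,-1)$-curves, and $X_+\dashrightarrow X_-$ is their simultaneous Atiyah flop, with $F\cdot C_b=G\cdot C'_b=1$. For $N=0$ it is an isomorphism.
\item If $B=\PP^{n_1}\times\cdots\times\PP^{n_k}$ and $L\ne0$, then $h^i(\OO_{X_\pm})=1,0,0,1$ for $i=0,1,2,3$, so both phases are Calabi--Yau threefolds.
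\end{enumerate}
\end{theorem}

\begin{proof}
As the data vary, each of the sections $P$, $(\bar{\mathbf f},\ell\cdot y)$, $\mathbf f$ and $(\mathbf f,\ell_3)$ runs through a linear space that generates its bundle.
By Bertini's theorem, all four are transverse to the zero section for general data.
Thus $M$ and $X_-$ are smooth of the expected dimensions, $\Sigma$ consists of $N$ reduced points, and $\ell_3$ has no zero on $\Sigma$.

For assertion 1, the phases share the open set $(Z^+\cap Z^-)/\CC^*$.
Its complements are given by $y=0$ in $X_+$ and by $w=0$ in $X_-$.
By \eqref{eq:aux}, these are $\bigcup C_b$ and $\bigcup C'_b$.

For assertion 2, apply Lemma~\ref{lem:normal} at each $b\in\Sigma$ and take the two quotients.
This identifies $X_+\dashrightarrow X_-$ near $C_b$ and $C'_b$ with the Atiyah flop near its zero sections.
The degrees are 1 because both curves are lines.
In particular, $X_+$ is a smooth threefold near each $C_b$, and it is one elsewhere by assertion 1.
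Adjunction gives $K_{X_-}=0$ and $K_M=F-L-R$.
Hence $X_+\in|-K_M|$ and $K_{X_+}=0$.

For assertion 3, let $a>0$ be the degree of $L$ on some factor $\PP^n$.
Since $R$ has nonnegative degrees, $2a\le n+1$, and so $1\le a\le n$.
By the K\"unneth formula, the ideal sheaf $\OO(-3F-L)$ of $M$ has no cohomology.
Therefore $H^*(\OO_M)$ is $\CC$ in degree 0, and by Serre duality $H^*(\omega_M)$ is $\CC$ in degree 4.
The sequence
\[
0\to\omega_M\to\OO_M\to\OO_{X_+}\to0
\]
gives the claim for $X_+$.
It follows for $X_-$ because $h^i(\OO)=h^0(\Omega^i)$ and holomorphic forms on a threefold extend across curves.
\end{proof}

\begin{remark}
The theorem covers a general generalized section in every configuration, including those with $h^0(\OO_B(L))<4$, for which \cite{KanII} restricts to sections of the form $\ell\cdot y$.
Indeed, the \v Cech method of \cite{GG} shows that every generalized section has this form once $P\ne0$.
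Since $\OO_{\PP^1}(-1)$ is acyclic, the ideal sequence of $M$ gives an isomorphism
\[
\delta\colon H^0(\OO_M(-F+L+R))\xrightarrow{\ \sim\ }H^1(\OO_{\PP^1}(-4))\otimes H^0(\OO_B(R)).
\]
Solving $\beta=\mathbf f$ gives $y_j=e_j\sum_{i\ge j}f_iu^{3-i}v^i$ on $\{u\ne0\}$ and $y_j=-e_j\sum_{i<j}f_iu^{3-i}v^i$ on $\{v\ne0\}$, where $e_j=u^{j-4}v^{-j}$.
These expressions differ by $e_jP$, so $\delta(\ell\cdot y)=\pm\sum_je_j\otimes\ell_j$.
The cocycles $e_1,e_2,e_3$ are the standard basis of $H^1(\OO_{\PP^1}(-4))$.
\end{remark}

\section{The opposite phase: a weighted projective bundle and the mirror}

\subsection{The nef partition}

From now on $B=\PP^{n_1}\times\cdots\times\PP^{n_k}$ and the data are general.
The $i$-th factor has coordinates $x^{(i)}$ and hyperplane class $H_i$.
Write $L=\sum a_iH_i\ne0$ and $R=\sum r_iH_i$, with $a_i,r_i\ge0$ and $2a_i+r_i=n_i+1$.
We assume the condition of \cite{KanII}:
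\begin{equation}\label{eq:div}
a_i\mid r_i\qquad\text{whenever }a_i\ge2.
\end{equation}
Grade the $9+k$ variables by the free abelian group on $G,H_1,\ldots,H_k$, setting
\[
\deg x^{(i)}_l=H_i,\qquad \deg y_j=G,\qquad \deg u=\deg v=L-G.
\]
Divide them into 5 disjoint parts.
Let $E_1=\{u,y_1\}$ and $E_2=\{v,y_2\}$, let $E_3$ and $E_4$ each consist of $a_i$ coordinates from every $x^{(i)}$, and let $E_5$ contain the rest.
The total degrees of the parts are $L,L,L,L,G+R$, which are the degrees of the equations \eqref{eq:aux}.
Let $\Lambda\subset\ZZ^{9+k}$ be the rank-8 lattice of exponents of Laurent monomials of degree zero, and put
\[
\begin{aligned}
\Delta&=\{m\in\Lambda_\RR\mid m_\rho\ge-1\text{ for all }\rho\},\\
\Delta_j&=\{m\in\Lambda_\RR\mid m_\rho\ge-1\text{ for }\rho\in E_j,\ m_\rho\ge0\text{ for }\rho\notin E_j\}.
\end{aligned}
\]
Recall that a \emph{nef partition} is a Minkowski decomposition of a reflexive polytope into lattice polytopes, such that each primitive inner facet normal of the sum has minimum $0$ or $-1$ on each summand \cite[Definition~4.6]{BB1}.

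\begin{lemma}\label{lem:nef}
There is a projective toric eightfold $\cA$ with these Cox coordinates, containing $\cA^\circ:=\mathbb V^-/\CC^*$ as a smooth open subset, such that:
\begin{enumerate}
\item the divisors $D_j=\sum_{\rho\in E_j}D_\rho$ are Cartier and base-point free;
\item the zero scheme of \eqref{eq:aux} in $\cA$ is $X_-\subset\cA^\circ$.
\end{enumerate}
Consequently $\Delta=\Delta_1+\cdots+\Delta_5$ is a nef partition.
\end{lemma}

\begin{proof}
Order the factors so that $a_1>0$ and $c:=r_1/a_1$ is the least of the ratios $r_i/a_i$ with $a_i>0$.
By \eqref{eq:div}, all coefficients on the right of
\begin{equation}\label{eq:positive}
G+R=G+cL+\sum_{i\ge2}(r_i-ca_i)H_i
\end{equation}
are nonnegative integers.
With the action given by the grading, define
\[
\cA=U/(\CC^*)^{k+1},\qquad U=\{y\ne0,\ \ x^{(i)}\ne0\ (i\ge2),\ \ (x^{(1)},w)\ne0\}\subset\CC^{9+k}.
\]
Normalizing one nonzero coordinate of $y$ and of each $x^{(i)}$, $i\ge2$, leaves a single $\CC^*$, which acts on $(x^{(1)},w)$ with weights $(1,\ldots,1,a_1,a_1)$.
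Thus $\cA$ is the weighted projectivization of a sum of line bundles on $\PP^2\times\prod_{i\ge2}\PP^{n_i}$, hence a projective toric eightfold.
On $U\cap\{x^{(1)}\ne0\}$ the action is free, with quotient $\cA^\circ$.
The complement of this set in $\CC^{9+k}$ has codimension at least 2, so our graded variables are the Cox coordinates of $\cA$.

For assertion 1, a class is Cartier and base-point free if its monomials have no common zero on $U$, since a monomial trivializes the corresponding sheaf wherever it is nonzero.
This holds for $G$ and $H_2,\ldots,H_k$ by the definition of $U$.
For $L$, use a monomial in the $x^{(i)}$ where $x^{(1)}\ne0$, and one of the $uy_j,vy_j$ where $w\ne0$.
The claim for $G+R$ follows from \eqref{eq:positive}.

For assertion 2, suppose that a solution in $U$ has $x^{(1)}=0$.
Then $\mathbf f=0$ because $a_1>0$, so $w=0$ by \eqref{eq:domain}, contrary to the definition of $U$.
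The zero scheme therefore lies in $\cA^\circ$, where it is $Z^-/\CC^*$.

Finally, the polytope of a base-point-free Cartier divisor on a complete toric variety is a lattice polytope with the same support function as the divisor \cite[Theorem~6.1.7]{CLS}.
The polytopes of $D_j$ and $\sum_jD_j$ are $\Delta_j$ and $\Delta$.
Hence they are lattice polytopes, $\Delta=\sum_j\Delta_j$, and $\min_{\Delta_j}m_\rho\in\{0,-1\}$.
Every facet of $\Delta$ has an equation $m_\rho=-1$, so $\Delta$ is reflexive and the decomposition is a nef partition.
\end{proof}

\subsection{Batyrev--Borisov duality and the mirror theorem}\label{sec:mirror}

We use two published results.
Here MPCP stands for maximal projective crepant partial.

\begin{enumerate}
\item[(A)] Let $\Delta=\Delta_1+\cdots+\Delta_d$ be a nef partition of dimension $d+3$.
Let $V_0$ be the zero locus in the torus of general Laurent polynomials with Newton polytopes $\Delta_j$, and let $\widehat V$ be its closure in an MPCP desingularization of $\PP_\Delta$.
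Let $V^*$ be a general complete intersection of the dual nef partition in the dual Gorenstein toric Fano variety, and let $Y$ be its strict transform in an MPCP desingularization.
If $V_0$ is nonempty and irreducible, then $\widehat V$ and $Y$ are smooth irreducible projective threefolds with trivial canonical class, and $Y\to V^*$ is crepant \cite[Section~4]{BB1}.
Moreover, $h^{p,q}(Y)=h^{3-p,q}(\widehat V)$, by \cite[Theorem~4.15]{BB2} and \cite[Proposition~1.1]{BB1}.

\item[(B)] Birational smooth projective varieties with trivial canonical class have equal Betti numbers \cite{Batyrev}.
In dimension 3 they have equal Hodge numbers, since these are determined by the Betti numbers and the birational invariants $h^{p,0}$.
\end{enumerate}

\begin{theorem}\label{thm:mirror}
Assume \eqref{eq:div}, and let $V^*$ and $Y$ be attached as in \textup{(A)} to the nef partition of Lemma~\ref{lem:nef}.
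Then $Y\to V^*$ is a crepant resolution by a Calabi--Yau threefold, and
\[
h^{p,q}(Y)=h^{3-p,q}(X_+)\qquad(0\le p,q\le3).
\]
\end{theorem}

\begin{proof}
In $\bigoplus_jH^0(\cA,\OO(D_j))$, consider the tuples that vanish only on $\cA^\circ$ and do so transversally.
They form a Zariski-open set, because $\cA$ is projective.
Their zero loci form a smooth projective family over this connected set, and $X_-$ is a fiber by Lemma~\ref{lem:nef}(2) and Theorem~\ref{thm:transition}.
A general fiber $V$ therefore has the Hodge numbers of $X_-$, and in particular is nonempty and connected.
By adjunction $K_V=0$.

Since the $D_j$ are base-point free, $V$ meets the toric boundary in dimension at most 2.
Its intersection with the torus, which is $V_0$, is thus dense in $V$.
Hence (A) applies and $\widehat V$ is birational to $V$.
Using (B) for the second and fourth equalities, we obtain
\[
h^{p,q}(Y)=h^{3-p,q}(\widehat V)=h^{3-p,q}(V)=h^{3-p,q}(X_-)=h^{3-p,q}(X_+).
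\]
For $p=0$ this gives $h^q(\OO_Y)=h^q(\omega_{X_+})=h^q(\OO_{X_+})$, so $Y$ is Calabi--Yau by Theorem~\ref{thm:transition}(3).
\end{proof}

\end{document}
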